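\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Bushy Join Ordering for Tree Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding a cheapest join tree for a database query whose query graph is a tree. Join trees may be bushy, cross products are excluded, and the cost is the total size of the intermediate results. The best left-deep join tree has been computable in polynomial time since 1984, but the complexity of the bushy case has remained open.

First, we show that the problem is strongly NP-hard, already for trees of diameter 4.

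We then give a quasi-polynomial time approximation scheme for instances with polynomially bounded cardinalities and non-empty subqueries. The cost of the joins in one part of the tree is a polynomial in sizes that are determined elsewhere. Following an idea of Leng and Kempe, our dynamic program stores only the coefficients of such polynomials, and we prove that a polylogarithmic number of them suffices. A bound on the cardinalities is necessary: without one, it is NP-hard to approximate the optimum within $2^{N^{1-\delta}}$, where $N$ is the input length. Finally, we extend the NP-hardness result and the approximation scheme to the contraction of tree tensor networks.
\end{abstract}
\maketitle

\section{Introduction}

Every relational database system has to decide in which order to join the relations of a query. All orders produce the same answer, but their intermediate results can differ in size by many orders of magnitude. The same decision arises when a tensor network is contracted and, in its simplest form, when a chain of matrices is multiplied.

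The query graph is often a tree, and optimizers usually avoid cross products. Suppose in addition that every join must have a base relation as one of its inputs, so that the plan is \emph{left-deep}. Then an optimal plan can be found in polynomial time \cite{IK,KBZ}. If both inputs may be intermediate results, the plan is \emph{bushy}, and it can be much cheaper. Optimal bushy plans are easy to compute for paths and for stars. For general trees, neither a polynomial-time algorithm nor a hardness proof was known, and this case is left open in Moerkotte's classification of join ordering problems \cite{Moe}. We settle its complexity, and we give upper and lower bounds on its approximability.

The obstacle to dynamic programming is that the cost of a join is not local. Once a subtree has been attached to the rest of the query, the cost of each of its remaining joins depends on what has happened outside the subtree. Leng and Kempe \cite{LK} face a similar obstacle in binary search with distance-dependent costs, where the cost of past queries depends on a target that is still unknown. They treat this deferred cost as a low-degree polynomial in the unknown, and record only its coefficients, at a bounded number of interface vertices. We carry this idea over to join ordering. The new difficulty is that our unknowns change while the plan is executed.

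\subsection{The Basic Setup}
The input is a tree $T=(V,E)$ with $n$ vertices. Each vertex $v$ is a relation with a positive integer \emph{cardinality} $r_v$, and each edge $e$ is a predicate with a rational \emph{selectivity} $s_e\in(0,1]$. The input length is denoted by $N$. The \emph{size} of a connected set $X\subseteq V$ is
\[
\sigma(X)=\prod_{v\in X}r_v\prod_{e\in E,\ e\subseteq X}s_e .
\]
A plan starts with the singletons and repeatedly replaces two adjacent sets by their union, until only $V$ is left. Its cost is the sum of the sizes of these $n-1$ unions. This is the standard cost function $C_{\rm out}$ \cite{CM}. We call the problem of finding the minimum cost $\OPT$ \emph{bushy join ordering}.

The \emph{spread} $\Lambda$ of an instance is the largest cardinality divided by the smallest size of a connected set. If every subquery is non-empty, meaning that $\sigma(X)\ge1$ for all connected $X$, then $\Lambda$ is at most the largest cardinality.

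\subsection{Results for Join Ordering}
In Section~\ref{s:hard}, we resolve the complexity of the problem.

\begin{theorem}\label{t:hard}
The decision version of bushy join ordering is strongly NP-complete, even for trees of diameter 4 with non-empty subqueries and $\Lambda\le2$. Unless $\mathrm{P}=\mathrm{NP}$, this special case has no FPTAS.
\end{theorem}

Our main algorithmic result, proved in Section~\ref{s:scheme}, is that nearly optimal plans can still be found without exponential search.

\begin{theorem}\label{t:scheme}
For every $\epsilon>0$, a plan of cost at most $(1+\epsilon)\OPT$ can be computed deterministically in time
\[
N^{O\left(\log n\,\cdot\,\left(1+\frac{\log(n\Lambda)}{\log(1+\epsilon)}\right)\right)} .
\]
In particular, if $\epsilon\le1$ and $\Lambda$ is polynomial in $n$, the running time is $N^{O(\log^2 n/\epsilon)}$.
\end{theorem}

Neither the degrees of $T$ nor the sizes of intermediate results need to be bounded. The proof rests on a structural lemma. In a balanced decomposition of $T$, some nearly optimal plan switches only a few times between each piece and its complement. Between two switches the outside of the piece is frozen, so one polynomial describes the cost of all joins performed inside.

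The dependence on $\Lambda$ cannot be removed, as we show in Section~\ref{s:lower}.

\begin{theorem}\label{t:lower}
The following hold even for trees of maximum degree 3 with non-empty subqueries.
\begin{enumerate}
\item For every $\delta>0$, it is NP-hard to approximate $\OPT$ within a factor of $2^{N^{1-\delta}}$.
\item Let $\rho=\rho(n)\ge n$ be an integer computable in time polynomial in $n$. Under the Exponential Time Hypothesis (ETH), there is no $\rho$-approximation with running time $2^{o(\log\Lambda/\log\rho)}N^{O(1)}$.
\end{enumerate}
\end{theorem}

For such ratios $\rho$, Theorem~\ref{t:scheme} takes time $2^{O(\log^2N\cdot(1+\log\Lambda/\log\rho))}$. Under ETH, this exponent is therefore optimal up to a polylogarithmic factor.

\subsection{A Generalization to Tensor Networks}
In a \emph{tree tensor network}, each edge $e$ has an integer bond dimension $d_e\ge1$, and each vertex $v$ has an integer open dimension $o_v\ge1$. The tensor of a connected set $X$ has one index for each $v\in X$ and one for each edge leaving $X$. Its number of entries is the product of the dimensions of these indices. Contracting two tensors along $e$ takes $d_e$ multiplications per entry of the result, and the goal is to minimize the total number of multiplications. Outer products, the analogue of cross products, are excluded. Section~\ref{s:tensor} proves the following.

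\begin{theorem}\label{t:tensor}
The decision version of optimal contraction of tree tensor networks is NP-complete, even for diameter 4 and polynomially bounded dimensions. For $0<\epsilon\le1$, a $(1+\epsilon)$-approximation can be computed in time $N^{O(\log n\cdot\log(nR)/\epsilon)}$, where $R$ is the number of entries of the largest input tensor.
\end{theorem}

\subsection{Related Work}
The closest earlier results concern other combinations of query graph and plan shape. Ibaraki and Kameda \cite{IK} proved that left-deep ordering is NP-hard for general query graphs and polynomial for trees; their algorithm was refined in \cite{KBZ}. For bushy plans, dynamic programming over connected sets is polynomial on paths but exponential on general trees \cite{OL}. If cross products are allowed, the problem is NP-hard for left-deep plans on stars \cite{CM}, and for bushy plans even without predicates \cite{SM}. Ottavy et al.~\cite{Ott} recently gave approximation algorithms for the latter problem. Chatterji et al.~\cite{CEGY} proved inapproximability results for query graphs with cycles. Each of these hardness results needs either cycles or cross products.

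On the algorithmic side, Neumann and Radke \cite{NR} use an optimal left-deep order to guide a heuristic search for a bushy plan. Algorithms based on subset convolution \cite{SK,Sto} apply to all query graphs and take exponential time. Taneja and Marcus \cite{TM} treat two special families of query graphs. We know of no earlier subexponential-time algorithm with a constant approximation ratio for bushy plans on all trees.

For tensor networks, contraction ordering is NP-hard when outer products are allowed \cite{LSW}. Stoian, Milbradt, and Mendl \cite{SMM} found optimal \emph{linear} contraction orders for trees in polynomial time, and they handle general orders heuristically.

Besides the polynomial sketches of \cite{LK}, we use several known tools. Leng and Kempe bound the number of interface vertices with the $k$-cut search trees of Berendsohn and Kozma \cite{BK}. Intermediate results cannot be restricted in that way, as a star shows, so we bound the boundaries of a fixed decomposition instead, using top trees \cite{AHLT}. Cutting a sequence at its running minima is familiar from tree pebbling \cite{Liu} and from the typical sequences of Bodlaender and Kloks \cite{BoK}. Proposition~\ref{p:extend} is a version of Yannakakis's bound for acyclic joins \cite{Yan}, and our rounding of the dynamic program is the usual trimming technique \cite{Woe}. The scheduling problem underlying Section~\ref{s:tensor} is sequencing with controllable processing times, which is known to be NP-hard \cite{HW,WYL}. We need a reduction with polynomially bounded numbers, and we give one directly.

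\section{Preliminaries}

\subsection{The Cost Model}
To cover both applications, we allow arbitrary positive rationals $r_v$ and $s_e$, and give each edge a \emph{price} $c_e\ge1$. A join along $e$ with result $X$ costs $c_e\,\sigma(X)$. In bushy join ordering, all prices are 1. We assume $n\ge3$ and write
\[
R=\max_v r_v,\qquad \mu=\min_{X\text{ connected}}\sigma(X),\qquad \bar c=\max_e c_e,\qquad \Lambda=\bar cR/\mu .
\]
The value $\mu$ can be computed by one bottom-up pass over $T$. We prove Theorem~\ref{t:scheme} in this more general model.

When $T$ is rooted, the \emph{factor} of a non-root vertex $v$ with parent edge $e$ is $\varphi_v=r_vs_e$. A connected set $X$ with topmost vertex $z$ then has size $r_z\prod_{v\in X\setminus\{z\}}\varphi_v$.

\subsection{An Alternative View: Edge Orderings}
Two disjoint adjacent connected sets are linked by exactly one edge, so each edge is used by exactly one join. We therefore identify a plan with an ordering $\pi$ of $E$. At any time, the \emph{clusters} are the components formed by the edges joined so far. The \emph{cluster of $e$} is the one created when $e$ is joined, and the cost of $e$ is $c_e$ times its size. We write $C(\pi)$ for the total cost.

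\begin{proposition}\label{p:extend}
Let $X\subseteq X'$ be connected sets. Starting from the cluster $X$ and the singletons in $X'\setminus X$, one can build $X'$ so that every join has size at most $\max\{R,\sigma(X),\sigma(X')\}$.
\end{proposition}
\begin{proof}
We use induction on $|X'\setminus X|$. Regard $X$ as a single root vertex of cardinality $\sigma(X)$. If all vertices of $X'\setminus X$ have factor greater than 1, add them from the top down; the size then increases monotonically to $\sigma(X')$. Otherwise, join a vertex of factor at most 1 to its parent. The result is no larger than the parent. Regard it as a single vertex and apply the induction hypothesis, noting that none of the three bounds has grown.
\end{proof}

\section{NP-Hardness for Trees of Diameter Four}\label{s:hard}

When all factors are close to 1, the cost of a plan is, to first order, a sum of completion times. The minimum of this sum is a squared norm, and we will use it to test a system of linear equations.

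We work with finitely supported functions on the positive integers, with the usual inner product. The indicator function of $(a,b]$ is denoted by $\one_{(a,b]}$. For positive integers $w,p$, a \emph{job of type $(w,p)$} has weight $w$ and length $wp$. The next fact is classical \cite{Smi,EEI}.

\begin{proposition}\label{p:smith}
Consider jobs of types $(w_j,p_j)$, and let $\Phi=\sum_jw_j\one_{(0,p_j]}$. The minimum weighted sum of completion times on one machine is $\frac12\|\Phi\|^2+\frac12\sum_jw_j^2p_j$. It is attained by every order with non-decreasing $p_j$.
\end{proposition}
\begin{proof}
Each job contributes $w_j^2p_j$. A pair with $i$ before $j$ contributes $w_iw_jp_i\ge w_iw_j\min(p_i,p_j)$, with equality in the stated orders. Finally, $\|\Phi\|^2=\sum_jw_j^2p_j+2\sum_{i<j}w_iw_j\min(p_i,p_j)$.
\end{proof}

We reduce from \textsc{3-Partition}, which is strongly NP-complete \cite{GJ}. We are given polynomially bounded integers $a_1,\dots,a_{3m}\in(S/4,S/2)$ with sum $mS$. The question is whether they can be split into $m$ groups of sum $S$.

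Call the intervals $(bS,(b+1)S]$ for $b=1,\dots,m$ \emph{bins}. List all pairs of integers $(x_k,y_k)$, $k=1,\dots,q$, such that $x_k\in\{a_1,\dots,a_{3m}\}$ and $(y_k,y_k+x_k]$ lies within a bin. Note that $x_k<S\le y_k$. Define
\[
Z_k=\one_{(y_k,\,y_k+x_k]}-\one_{(0,x_k]},\qquad Z_J=\sum_{k\in J}Z_k,\qquad \tau=\one_{(S,(m+1)S]}-\sum_{i}\one_{(0,a_i]} .
\]
On $(0,S]$, the equation $Z_J=\tau$ says that the multiset $\{x_k:k\in J\}$ equals the multiset of the $a_i$. Beyond $S$, it says that the chosen intervals tile the bins. Hence some $J$ satisfies $Z_J=\tau$ if and only if the \textsc{3-Partition} instance is solvable. Let
\[
\Phi=\sum_k\left(\one_{(0,x_k]}+\one_{(0,y_k]}\right),\qquad z_k=-\langle\Phi+\tau,Z_k\rangle .
\]

The tree has a root $o$ and, for each $k$, a \emph{leg} $o-u_k-v_k$. For a large integer $Q$, we set
\[
r_o=r_{v_k}=Q^2,\qquad r_{u_k}=Q^2+Q(z_k-y_k),\qquad \varphi_{u_k}=1+x_k/Q,\qquad \varphi_{v_k}=1+y_k/Q .
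\]
The factors determine the selectivities, which lie in $(0,1]$ for large $Q$. Below, $O_*(\cdot)$ hides a fixed polynomial in the size of the source instance, independent of $Q$ and of the plan. We take $Q$ to be a sufficiently large polynomial.

Given a plan, let $J$ be the set of legs whose edge $u_kv_k$ is joined before $ou_k$. Each such join costs $r_{u_k}\varphi_{v_k}=Q^2+Qz_k+O_*(1)$. Every other join extends the cluster of the root, and we regard it as a job of weight 1. Adding $u_k$ has length $x_k$, adding $v_k$ has length $y_k$, and adding both at once has length $x_k+y_k$.

Since $1+p/Q\le\prod_i(1+p_i/Q)\le1+p/Q+(p/Q)^2$ for $p=\sum_ip_i\le Q$, a job with completion time $p$ costs $Q^2+Qp+O_*(1)$. Therefore
\[
C(\pi)=2qQ^2+Q\cdot F(\pi)+O_*(1),
\]
where $F(\pi)$ is $\sum_{k\in J}z_k$ plus the sum of the completion times.

For fixed $J$, the jobs can be ordered freely, except that $u_k$ must precede $v_k$ for $k\notin J$. Sorting by length respects this constraint because $x_k<y_k$. The function that Proposition~\ref{p:smith} associates with these jobs is $\Phi+Z_J$. So the minimum of $F$ for this $J$ is
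\[
\sum_{k\in J}z_k+\tfrac12\|\Phi+Z_J\|^2+\tfrac12\sum_k(x_k+y_k)=F_0+\tfrac12\|Z_J-\tau\|^2,
\]
where $F_0=\frac12\|\Phi\|^2-\frac12\|\tau\|^2+\frac12\sum_k(x_k+y_k)$ does not depend on $J$.

Thus the minimum of $F$ is $F_0$ for solvable instances and at least $F_0+\frac12$ otherwise. For $Q$ large enough, $\OPT\le2qQ^2+Q(F_0+\frac18)$ in the first case, and $\OPT\ge2qQ^2+Q(F_0+\frac38)$ in the second. These bounds differ by an inverse polynomial fraction, which also rules out an FPTAS.

All numerators and denominators in the instance are polynomially bounded. Every connected set has size $Q^2+O_*(Q)$, so all subqueries are non-empty and $\Lambda\le2$. The cost of a plan can be evaluated in polynomial time, so the decision problem is in NP. This proves Theorem~\ref{t:hard}.

\section{An Approximation Scheme for Trees}\label{s:scheme}

We would like to summarize a part of $T$ by a polynomial that gives the cost of its joins in terms of the sizes outside. This raises two issues:
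\begin{enumerate}
\item The polynomial has one variable for each vertex at which the part meets its complement.
\item The values of these variables may change between any two joins of the part.
\end{enumerate}
A suitable decomposition of $T$ takes care of the first issue. For the second, we rearrange an optimal plan so that the values change rarely.

Write $\rho=1+\epsilon$. If $\epsilon<1/n$, the exact dynamic program over all connected sets takes time $2^nN^{O(1)}$, which is within the claimed bound. We thus assume $\epsilon\ge1/n$.

\subsection{Pieces and Runs}

\begin{definition}[Boundary, Run]
The \emph{boundary} $\partial P$ of a connected set of edges $P$ consists of the vertices incident with both $P$ and $E\setminus P$. A \emph{run} of $P$ in a plan is a maximal sequence of consecutive edges of the plan that all belong to $P$.
\end{definition}

\begin{proposition}[Top trees \cite{AHLT}]\label{p:top}
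One can compute in polynomial time a rooted binary tree of height $h=O(\log n)$ whose nodes are connected edge sets with at most two boundary vertices each. The root is $E$, and the leaves are the single edges. Every internal node is the disjoint union of its two children, which share exactly one vertex.
\end{proposition}

We fix such a tree and call its nodes \emph{pieces}. Our main lemma states that few runs per piece suffice.

\begin{lemma}\label{l:runs}
There is a plan of cost at most $\sqrt\rho\,(1+\frac1{8n})\OPT$ in which every piece has at most $D$ runs, where
\[
D=\left\lceil13+12h\left(1+\frac{\log(16\Lambda n^2h)}{\log\rho}\right)\right\rceil .
\]
\end{lemma}

Both the proof and the algorithm use a factorization of cluster sizes. Fix a piece $P$ and a moment during a plan. The \emph{inside clusters} are the components formed on the vertices of $P$ by the joined edges of $P$. The \emph{trace} of an inside cluster $Y$ is $Y\cap\partial P$. Its \emph{inside factor} is
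\[
f(Y)=\prod_{v\in Y\setminus\partial P}r_v\prod_{e\in P,\ e\subseteq Y}s_e .
\]
For $u\in\partial P$, let $y_u$ be the size of the component of $u$ formed by the joined edges of $E\setminus P$. Since $T$ is a tree and $P$ is connected, this component meets $P$ only in $u$. Hence the cluster containing $Y$ has size
\begin{equation}\label{e:factor}
f(Y)\prod_{u\in Y\cap\partial P}y_u .
\end{equation}

\subsection{Proof of Lemma~\ref{l:runs}}
We begin with a single piece $P$. The edges outside $P$ cut a plan into \emph{gaps}: one before the first such edge, one between any two consecutive ones, and one after the last. A gap is \emph{occupied} if it contains an edge of $P$. The runs of $P$ correspond to the occupied gaps, and the values $y_u$ are constant within each gap.

\begin{proposition}\label{p:one}
Let $P\ne E$ be a piece, $\pi$ a plan, $\alpha>1$, and $U\ge C(\pi)$. Let $0<\theta\le U$ satisfy $\theta\ge R$ or $\theta<\mu$. Then $\pi$ can be modified so that:
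\begin{enumerate}
\item[(a)] the edges outside $P$ keep their order, and no empty gap becomes occupied;
\item[(b)] no edge outside $P$ becomes more expensive;
\item[(c)] the new total cost of the edges in $P$ is at most $\alpha$ times the old one, plus $\bar c\,\theta|P|$;
\item[(d)] $P$ has at most $13+6\log_\alpha(U/\theta)$ runs.
\end{enumerate}
\end{proposition}

\begin{proof}
If $|\partial P|=2$, let $e^*$ be the edge whose join connects the two boundary vertices. It will stay in its gap.

Fix a non-empty set $A\subseteq\partial P$; there are at most three. The inside clusters with trace $A$ form a \emph{chain} $Y_0\subset\dots\subset Y_q$, where $Y_0$ is a single boundary vertex or the inside cluster created by $e^*$. The cluster $Y_i$ arises when an edge $e_i$ attaches to $Y_{i-1}$ an inside cluster with empty trace. \emph{Step $i$} of the chain consists of the edges of this attached cluster, followed by $e_i$. Every edge of $P$ other than $e^*$ belongs to exactly one step of one chain.

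First, delay the other edges of each step until just before $e_i$, keeping their order. No other edge touches the attached cluster before $e_i$ does, so the cluster of every edge is unchanged. Each step now lies in one gap.

From here on, we move the steps of each chain only among gaps that contain steps of this chain, and we keep them in order. Within the gap of $e^*$, the chains with $|A|=1$ go before $e^*$, and the chain with $|A|=2$ goes after it. This guarantees (a) and leaves the cost of $e^*$ unchanged.

Fix a chain. Write $f_i=f(Y_i)$, and let $y(g)$ be the value of $\prod_{u\in A}y_u$ in gap $g$. By \eqref{e:factor}, if step $i$ is placed in gap $g$, then $e_i$ costs $c_{e_i}f_i\,y(g)$. The costs of the other edges of the step do not depend on $g$. Now consider an outside edge whose cluster contains some $Y_i$; we say that this edge \emph{sees} $f_i$. Its cost is $f_i$ times a quantity that does not depend on the placement of the steps. Which chain it sees, if any, is unaffected by our moves. We can therefore treat the chains separately. For (b), it suffices that no outside edge sees a larger value than before.

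Let $i^*$ be an index minimizing $f_i$. We first handle steps $1,\dots,i^*$. Define $0=i_0<i_1<\dots<i_k=i^*$ by letting $i_l$ be the first index after $i_{l-1}$ with $f_{i_l}\le f_{i_{l-1}}$. \emph{Module $l$} consists of steps $i_{l-1}+1,\dots,i_l$. By construction,
\begin{equation}\label{e:module}
f_{i_l}\le f_{i_{l-1}}<f_i\qquad\text{for all $i$ strictly between $i_{l-1}$ and $i_l$.}
\end{equation}
We make three modifications.

\emph{Making the modules contiguous.} Among the gaps containing a step of module $l$, let $g_l$ minimize $y$. Move the whole module to $g_l$. No edge $e_i$ becomes more expensive. An outside edge that interrupted the module now sees $f_{i_{l-1}}$ or $f_{i_l}$, which is an improvement by \eqref{e:module}. All other outside edges see the same value as before.

\emph{Grouping the modules.} Scan the modules in order, and call module 1 a \emph{leader}. Suppose that the latest leader lies in gap $g$. The next module $l$ becomes a leader if $y(g_l)<y(g)/\alpha$, and otherwise it moves to $g$. The cost of each edge in a moved module grows by a factor of at most $\alpha$. Modules only move earlier and $f_{i_l}$ is non-increasing in $l$, so no outside edge sees a larger value.

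\emph{Finishing at small sizes.} For a leader $l$, let $W_l=f_{i_l}y(g_l)$. This is the size of a connected set, namely the cluster at the end of the module. From one leader to the next, $W_l$ drops by a factor of more than $\alpha$. Moreover, $W_1$ is at most the original size of the cluster of $e_{i_1}$, so $W_1\le U$. Hence at most $1+\log_\alpha(U/\theta)$ leaders have $W_l>\theta$.

If some leader has $W_l\le\theta$, take the first one. Then $\theta\ge\mu$, and so $\theta\ge R$ by assumption. Move all later modules to $g_l$, directly after module $l$. Together they extend a cluster of size $W_l$ to one of size $f_{i^*}y(g_l)\le W_l$. Reorder their edges according to Proposition~\ref{p:extend}, so that each costs at most $\bar c\,\theta$. The outside edges affected by this move now see the minimum $f_{i^*}$.

Steps $1,\dots,i^*$ now occupy at most $2+\log_\alpha(U/\theta)$ gaps.

Steps $i^*+1,\dots,q$ are handled in the same way with time reversed. Define $q=i_0>i_1>\dots>i_k=i^*$ by letting $i_l$ be the last index before $i_{l-1}$ with $f_{i_l}\le f_{i_{l-1}}$. Module $l$ consists of steps $i_l+1,\dots,i_{l-1}$, and \eqref{e:module} again holds. We make the modules contiguous and choose the leaders by the same rules. Grouping now moves modules later, so outside edges see values $f_{i_l}$ with larger $l$, which are no larger. Here $W_l=f_{i_l}y(g_l)$ is the size at the start of module $l$, and $W_1\le f_q\,y(g_1)\le U$. At the first leader with $W_l\le\theta$, all modules with larger index are placed directly before it. They extend a cluster of size $f_{i^*}y(g_l)\le W_l$ to one of size $W_l$, so Proposition~\ref{p:extend} applies as before.

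We have established (b). Each edge of $P$ either has its cost multiplied by at most $\alpha$ or ends up costing at most $\bar c\,\theta$, which gives (c). There are at most six half-chains, and $e^*$ occupies one more gap, which gives (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:runs}]
Set
\[
\alpha=\rho^{1/(2h)},\qquad U=\sqrt\rho\left(1+\tfrac1{8n}\right)\OPT,\qquad \theta_0=\frac{\OPT}{8\bar c\,n^2h}.
\]
Let $\theta=\theta_0$ if $\theta_0\ge R$, and $\theta=\min\{\theta_0,\mu/2\}$ otherwise. In both cases, $\theta_0/\theta\le2R/\mu$. We also have
\begin{equation}\label{e:eps}
\left(1+\tfrac1{8n}\right)^4\le e^{1/(2n)}\le1+\tfrac1n\le\rho ,
\end{equation}
so $U\le\rho\OPT$. Together, these give $U/\theta\le16\rho\Lambda n^2h$. The bound in Proposition~\ref{p:one}(d) is therefore at most $D$.

Start with an optimal plan, and apply Proposition~\ref{p:one} to all pieces other than $E$, in order of increasing depth. Pieces of equal depth are disjoint. By (b) and (c), if the cost is $C$ before a level is processed, then it stays at most $\alpha C+\bar c\,\theta n$ throughout this level. Thus the cost never exceeds $\alpha^h(\OPT+h\bar c\,\theta n)\le U$, as the proposition and the lemma require.

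It remains to check that processing $P$ creates no new runs of an earlier piece $P'$. Such a piece either is disjoint from $P$ or contains it. In the first case, two consecutive edges of $P'$ enclose an empty gap of $P$, so they remain consecutive by (a). In the second case, every edge of $P$ ends up in a gap of $P$ that was occupied before. This gap lies within a gap of $P'$ that was also occupied before.
\end{proof}

\subsection{Encoding Deferred Costs on Pieces}\label{s:sketch}

\begin{definition}[Schedule, Sketch]
A \emph{schedule} of a piece $P$ is an ordering of $P$, cut into at most $D$ non-empty consecutive \emph{blocks}. Its \emph{sketch} records the following for each block $B$:
\begin{enumerate}
\item The coefficients of the polynomial
\[
\Gamma_B(y)=\sum_{e\in B}c_e\,f(Y_e)\prod_{u\in Y_e\cap\partial P}y_u ,
\]
where $Y_e$ is the inside cluster created by $e$.
\item Whether the boundary vertices are connected at the end of $B$.
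\item The inside factors of the inside clusters with non-empty trace at the end of $B$.
\end{enumerate}
\end{definition}

By \eqref{e:factor}, $\Gamma_B(y)$ is the cost of $B$ whenever $B$ is executed without interruption and the outside sizes are $y$. It is multilinear in at most two variables, so a sketch contains at most $6D$ numbers. Before the first block, all inside clusters are singletons, and those with non-empty trace have inside factor 1.

Now let $P$ have children $P_1,P_2$ with common vertex $x$. Then $x$ lies in both $\partial P_1$ and $\partial P_2$. All other boundary vertices of the children lie in $\partial P$, and $\partial P\subseteq\partial P_1\cup\partial P_2$. Given schedules of $P_1$ and $P_2$, we obtain a schedule of $P$ by interleaving their blocks and grouping the result into at most $D$ consecutive blocks. There are $2^{O(D)}$ such \emph{patterns}.

\begin{proposition}\label{p:merge}
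Fix a pattern and the connectivity information in the sketches of $P_1$ and $P_2$. These determine the connectivity information for $P$. Each number in the sketch of $P$ is then a fixed polynomial with non-negative coefficients in the numbers of the two sketches. Each of its monomials contains at most one number from each child.
\end{proposition}
\begin{proof}
Inside clusters of $P_1$ and $P_2$ merge only at $x$, which gives the claim on connectivity. Let $\kappa=1$ if $x\in\partial P$, and $\kappa=r_x$ otherwise. If $Y_1$ and $Y_2$ are the children's inside clusters containing $x$, then their union has inside factor $\kappa f(Y_1)f(Y_2)$ with respect to $P$. All other inside factors are inherited unchanged.

During a block $B$ of $P_1$, the inside cluster $Y_2$ does not change. Its trace and inside factor are recorded in the sketch of $P_2$. We express the cost of $B$ in the variables of $P$ by substituting
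\[
y_x\ \longleftarrow\ \kappa\,f(Y_2)\prod_{u\in Y_2\cap\partial P}y_u
\]
into $\Gamma_B$. Blocks of $P_2$ are symmetric. The polynomial of a block of $P$ is the sum of these expressions over the blocks that it contains.
\end{proof}

\subsection{Putting it Together: A Dynamic Program over Sketches}
Let $\lambda=1+1/(32n^2)$. Call two sketches \emph{similar} if they have the same number of blocks and the same connectivity information, and if any two corresponding numbers are both zero or lie in a common interval $[\lambda^i,\lambda^{i+1})$ with $i\in\mathbb Z$. Each non-zero number is a sum of at most $n$ products of distinct input numbers, so it lies between $2^{-O(N)}$ and $2^{O(N)}$. Hence each piece has $N^{O(D)}$ similarity classes.

The algorithm computes a table of schedules, with their exact sketches, for each piece from the bottom up. A single edge has one schedule. For an internal piece, the algorithm combines all pairs of entries of its children under all patterns, and keeps one schedule from each similarity class. At the root, the boundary is empty, so the polynomial of a one-block schedule is a constant equal to its cost. The algorithm returns the cheapest one-block schedule. The total time is $N^{O(D)}$.

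Let $\pi$ be the plan from Lemma~\ref{l:runs}. The runs of a piece $P$ in $\pi$ form a schedule $\pi_P$. Each run of $P$ is a concatenation of runs of its children, so $\pi_P$ arises from $\pi_{P_1}$ and $\pi_{P_2}$ by some pattern.

We claim that the table of $P$ contains a schedule with the same number of blocks and the same connectivity information as $\pi_P$, in which each number is at most $\lambda^{2|P|-1}$ times its counterpart in $\pi_P$. This is clear for single edges. For an internal piece, combine the two entries given by induction, using the pattern of $\pi_P$. By Proposition~\ref{p:merge}, each resulting number exceeds its counterpart by a factor of at most $\lambda^{2|P_1|-1}\lambda^{2|P_2|-1}$. Passing to the stored representative loses one more factor $\lambda$, which proves the claim.

Since $\lambda^{2n}\le1+\frac1{8n}$, the returned plan has cost at most $\sqrt\rho\,(1+\frac1{8n})^2\OPT$. By \eqref{e:eps}, this is at most $\rho\OPT$. Finally, $D=O(\log n\cdot(1+\log(n\Lambda)/\log\rho))$. This proves Theorem~\ref{t:scheme}.

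\section{Lower Bounds on the Approximation Ratio}\label{s:lower}

We reduce from \textsc{3-Sat}. The formula has $\nu$ variables and $m$ clauses. Each clause contains three distinct variables, and each variable occurs somewhere, so $\nu\le3m$.

Each literal will be a path in $T$. A plan can attach the first vertex of this path early, which makes the main cluster smaller. In return, it must add the rest of the path by certain deadlines. Alternatively, the plan can build the path separately and attach it at the end.

\subsection{The Construction}
All cardinalities and factors are powers of an integer $B\ge2$, and we write $r_v=B^{a_v}$ and $\varphi_v=B^{x_v}$. We call $x_v$ the \emph{increment} of $v$, and $\log_B\sigma(X)$ the \emph{exponent} of $X$. Set
\begin{gather*}
L=\nu+m,\qquad W_t=10m+9t,\qquad K=W_L+20m,\\
\kappa_t=-1\ \ (1\le t\le\nu),\qquad \kappa_{\nu+j}=3j-1\ \ (1\le j\le m),\qquad \kappa_{L+1}=3m,\\
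H_t=K-W_{t-1}-\kappa_t\ \ (1\le t\le L+1).
\end{gather*}
Then $9\le H_t\le K$. The tree consists of a spine and $2\nu$ legs.

The \emph{spine} is a path $z_0,u_1,z_1,\dots,u_L,z_L$, rooted at $z_0$. The increment of $u_t$ is $H_t$, and the increment of $z_t$ is $9-H_t$.

Each literal $\ell$ of variable $i$ has a \emph{leg}. This is a path that begins with a \emph{head} of increment $-1$ and continues with a sequence of hurdles. A \emph{hurdle with deadline $t$} is a vertex of increment $H_t$ followed by a vertex of increment $1-H_t$. In non-decreasing order of deadline, the leg of $\ell$ has:
\begin{itemize}
\item one hurdle with deadline $i+1$;
\item one hurdle with deadline $\nu+j$ for each clause $j$ that contains $\neg\ell$;
\item one hurdle with deadline $\nu+j+1$ for each clause $j$ that contains $\ell$.
\end{itemize}
The two heads of variable $i\ge2$ are attached to $u_{i-1}$ and $z_{i-1}$, respectively. Both heads of variable 1 are attached to $z_0$.

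The root has $a_v=W_0$, the heads have $a_v=0$, and all other vertices have $a_v=3K$. Since $x_v\le a_v$, the selectivities are at most 1. The maximum degree is 3, and $n,K=O(m)$.

A connected set whose topmost vertex is a head has exponent at least 0. If its topmost vertex is the root, the exponent is at least $W_0-2\nu\ge0$. In all other cases, the exponent is at least $3K-K-2\nu>K$. In particular, all subqueries are non-empty and $\Lambda\le B^{3K}$.

For an assignment $\beta$, define $G_\beta(t)$ as follows. For each variable $i\le t$, count the hurdles with deadline at most $t$ on the leg of its true literal and subtract 1; then sum over these variables. We have $G_\beta(t)=-1$ for $t\le\nu$, $G_\beta(L+1)=3m$, and
\begin{equation}\label{e:G}
G_\beta(\nu+j)=3(j-1)+(\text{number of false literals in clause }j).
\end{equation}
So $\beta$ satisfies the formula if and only if $G_\beta(t)\le\kappa_t$ for all $t$.

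\subsection{The Analysis}
Call a plan \emph{cheap} if all of its joins have exponent at most $K$.

\begin{lemma}\label{l:sat}
A cheap plan exists if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
At any moment, the \emph{load} of a leg is the sum of the increments of its vertices that lie in the root's cluster.

Suppose that $\beta$ is a satisfying assignment. We grow the root's cluster in phases $t=1,\dots,L+1$. If $t\le\nu$, phase $t$ begins by adding the head of the true literal of variable $t$. It then adds, vertex by vertex, all hurdles with deadline $t$ on legs of true literals. If $t\le L$, it ends by adding $u_t$ and $z_t$.

Whenever a vertex of increment $H_t$ is about to be added, the total load is at most $G_\beta(t)\le\kappa_t$. The exponent thus rises to at most $W_{t-1}+\kappa_t+H_t=K$. No other addition increases the exponent.

Next, we build each remaining leg separately, starting from its head. Its exponent never exceeds $m+\max_tH_t\le K$. Finally, we attach these legs. Each has non-negative total increment, and $V$ has exponent $W_L+6m\le K$. So the plan is cheap.

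Conversely, consider a cheap plan. Every cluster with at least two vertices has the root or a head as its topmost vertex. Hence the root's cluster grows by single vertices, or by initial segments of legs. Call a leg \emph{exposed} if its head enters the root's cluster alone, at any time during the plan. The other vertices of an exposed leg then enter one at a time.

A leg that is not exposed always has non-negative load. An exposed leg has load at least $k-1$ once it has completed $k\ge0$ hurdles, and load at least $k-1+H_t$ if it is also in the middle of a hurdle with deadline $t$.

Let \emph{moment $t$} be the time just after $u_t$ is added. The spine then contributes $W_{t-1}+H_t=K-\kappa_t$ to the exponent, so
\begin{equation}\label{e:load}
\text{the total load at moment $t$ is at most $\kappa_t$.}
\end{equation}
We prove two statements by induction on $t=1,\dots,L$:
\begin{enumerate}
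\item[(i)] At moment $t$, every exposed leg has completed all of its hurdles with deadline at most $t$.
\item[(ii)] If $t\le\nu$, then variable $t$ has an exposed leg.
\end{enumerate}

Statement (ii) follows from (i). At moment $t$, the legs of variables $i>t$ have not been attached, and the legs of variables $i<t$ have non-negative load by (i). Since $\kappa_t=-1$, a leg of variable $t$ has negative load, and this leg is exposed.

Statement (i) is vacuous for $t=1$. Let $t\ge2$, and suppose that some hurdle with deadline $t$ on an exposed leg is incomplete at moment $t$. Then, at moment $t$ or later, there is a time when this leg is in the middle of that hurdle. Let $t'\ge t$ be the largest index for which $u_{t'}$ has been added by this time. The spine contributes at least $W_{t'}$. We bound the total load in two cases.
\begin{itemize}
\item Suppose $t\le\nu+1$. By induction, the legs of variables $i\le t-2$ have non-negative load. Only the legs of variables $t-1,\dots,t'+1$ can have negative load, and each has load at least $-1$. Including the unfinished hurdle, the total is at least $H_t-2(t'-t+3)$. Also, $\kappa_t\le2$.
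\item Suppose $t=\nu+j$ with $j\ge2$. By induction, each variable has an exposed leg; choosing one per variable defines an assignment $\beta$. All other legs have non-negative load. Including the unfinished hurdle, the total is at least $H_t+G_\beta(t-1)\ge H_t+3(j-2)=H_t+\kappa_t-5$.
\end{itemize}
In both cases, the total load is at least $H_t+\kappa_t-8-2(t'-t)$. The root's cluster therefore has exponent at least
\[
W_{t'}+H_t+\kappa_t-8-2(t'-t)=K+1+7(t'-t)>K .
\]
This contradicts cheapness and completes the induction.

Now define $\beta$ by choosing an exposed leg for each variable. By (i), the total load at moment $\nu+j$ is at least $G_\beta(\nu+j)$. By \eqref{e:G} and \eqref{e:load}, clause $j$ has at most two false literals.
\end{proof}

All exponents are integers. So $\OPT\le(n-1)B^K$ for satisfiable formulas, and $\OPT\ge B^{K+1}$ otherwise. The input length is $N=O(m^2\log B)$.

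For the first part of Theorem~\ref{t:lower}, take $B=2^{m^k}$ for an integer $k>2/\delta$. Then $N^{1-\delta}=o(m^k)$, so the gap $B/n$ exceeds $2^{N^{1-\delta}}$ for large $m$.

For the second part, take $B=n\rho\le\rho^2$. A $\rho$-approximation then decides satisfiability, and $\log\Lambda/\log\rho\le6K=O(m)$. An algorithm with the stated running time would solve \textsc{3-Sat} in time $2^{o(m)}$, which contradicts ETH by the sparsification lemma \cite{IPZ}. This proves Theorem~\ref{t:lower}.

\begin{remark}
One may also charge $\sum_vr_v$ for reading the base relations. Theorems~\ref{t:hard} and~\ref{t:scheme} remain valid for this objective. Theorem~\ref{t:lower} does not carry over, since Proposition~\ref{p:extend} then gives an $n$-approximation.
\end{remark}

\section{Tree Tensor Networks}\label{s:tensor}

A tree tensor network is an instance of our cost model with
\[
r_v=o_v\prod_{e\ni v}d_e,\qquad s_e=d_e^{-2},\qquad c_e=d_e .
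\]
All sizes are at least 1, and $\bar c\le R$, so $\Lambda\le R^2$. The algorithmic part of Theorem~\ref{t:tensor} thus follows from Section~\ref{s:scheme}.

For hardness, we adapt the method of Section~\ref{s:hard}, reducing from \textsc{Exact Cover by 3-Sets} \cite{GJ}. Let $S_1,\dots,S_p$ be the given 3-element subsets of $\{1,\dots,3m\}$. On the number line, place a source at 1, set $S_i$ at $1+i$, and element $j$ at $1+p+j$. Draw an arc of weight 3 from the source to each set, and an arc of weight 1 from each set to each of its elements.

Let arc $k$ lead from $x_k$ to $y_k$ and have weight $w_k$. Define $Z_k=w_k\one_{(x_k,y_k]}$ and $Z_J=\sum_{k\in J}Z_k$. Let $\tau(1)=0$, and for $t\ge2$ let $\tau(t)$ be the number of elements at positions $t$ or higher. Comparing consecutive values shows that $Z_J=\tau$ if and only if the arcs in $J$ form a flow that delivers one unit from the source to each element. A set receives either 0 or 3 units, so such a $J$ exists if and only if there is an exact cover. Let
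\[
\Phi=\sum_kw_k\one_{(0,x_k]},\qquad z_k=\langle\Phi+\tau,Z_k\rangle+\tfrac12w_k^2(y_k-x_k)\ \ge\ 1 .
\]

The network has a root of open dimension 1 and one leg of two vertices per arc. Going outward, leg $k$ has a bond of dimension $d_k$, an inner vertex of open dimension $o_k$, a bond of dimension $b_k$, and a leaf of open dimension $l_k$, where
\[
d_k=Q^3w_k,\quad o_k=\left\lceil\frac{Qw_k}{z_k}\right\rceil,\quad b_k=\left\lceil\frac{d_k}{o_k}\Big(1+\frac{w_kx_k}{Q}\Big)\right\rceil,\quad l_k=\left\lceil b_k\Big(1+\frac{w_k(y_k-x_k)}{Q}\Big)\right\rceil .
\]
Again, $Q$ is a sufficiently large polynomial. We have $b_k=z_kQ^2+O_*(Q)$, and the factors of the inner vertex and of the leaf are
\[
\frac{o_kb_k}{d_k}=1+\frac{w_kx_k}{Q}+O_*(Q^{-2}),\qquad \frac{l_k}{b_k}=1+\frac{w_k(y_k-x_k)}{Q}+O_*(Q^{-2}).
\]
Accordingly, we assign length $w_kx_k$ to the inner vertex and length $w_k(y_k-x_k)$ to the leaf. The root tensor has size $\Omega=\prod_kd_k$, and $\Omega\ge Q^{12}$ because there are at least four arcs. After it has absorbed vertices of total length $t$, its size is $\Omega(1+t/Q+O_*(Q^{-2}))$.

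Given a plan, let $J$ be the set of legs whose outer bond is contracted first. Such a contraction costs $d_ko_kb_kl_k=O_*(Q^8)$, which is negligible compared with $\Omega$. Contracting the inner bond of leg $k$ costs $d_k$ times the new size of the root tensor. For $k\notin J$, contracting the outer bond costs $b_k$ times the new size. Hence
\[
C(\pi)/\Omega=Q^3\sum_kw_k+Q^2F(\pi)+O_*(Q),\qquad F(\pi)=\sum_{k\notin J}z_k+\sum_kw_kt_k ,
\]
where $t_k$ is the total length absorbed up to and including the contraction of the inner bond of leg $k$.

For fixed $J$, the value $F$ is minimized by absorbing the separate leaves last. What remains is a job of type $(w_k,y_k)$ for each $k\in J$, and a job of type $(w_k,x_k)$ for each $k\notin J$. By Proposition~\ref{p:smith}, the minimum of $F$ for this $J$ is
\[
\sum_{k\notin J}z_k+\tfrac12\|\Phi+Z_J\|^2+\tfrac12\sum_kw_k^2x_k+\tfrac12\sum_{k\in J}w_k^2(y_k-x_k)=F_0+\tfrac12\|Z_J-\tau\|^2,
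\]
where $F_0=\sum_kz_k+\frac12\|\Phi\|^2+\frac12\sum_kw_k^2x_k-\frac12\|\tau\|^2$.

For $Q$ large enough, an exact cover therefore exists if and only if $\OPT\le\Omega\,(Q^3\sum_kw_k+Q^2(F_0+\frac14))$. All dimensions are polynomially bounded, and membership in NP is clear. This proves Theorem~\ref{t:tensor}.

\section{Conclusion}
We showed that bushy join ordering without cross products is strongly NP-hard on trees. It has a quasi-polynomial time approximation scheme when the spread is polynomial, and no useful polynomial-time approximation when the spread is unrestricted, unless $\mathrm{P}=\mathrm{NP}$. The scheme and the NP-hardness extend to tree tensor networks.

The main remaining question is whether polynomial spread admits a PTAS. Our scheme does not give one, and Theorem~\ref{t:hard} excludes only an FPTAS. The number of runs in Lemma~\ref{l:runs} contains two logarithmic factors, one from the height of the decomposition and one from the range of relevant sizes. Removing either would be progress.

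For tensor networks, our reduction uses a tensor of high order. It would be interesting to know whether optimal contraction remains NP-hard on trees of bounded degree, which are the ones most often used in practice.

\begin{thebibliography}{99}
\bibitem{AHLT} S. Alstrup, J. Holm, K. de Lichtenberg, and M. Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms} 1(2), 2005.
\bibitem{BK} B. A. Berendsohn and L. Kozma. Splay trees on trees. \emph{SODA}, 2022.
\bibitem{BoK} H. L. Bodlaender and T. Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21(2), 1996.
\bibitem{CEGY} S. Chatterji, S. S. K. Evani, S. Ganguly, and M. D. Yemmanuru. On the complexity of approximate query optimization. \emph{PODS}, 2002.
\bibitem{CM} S. Cluet and G. Moerkotte. On the complexity of generating optimal left-deep processing trees with cross products. \emph{ICDT}, 1995.
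\bibitem{EEI} W. L. Eastman, S. Even, and I. M. Isaacs. Bounds for the optimal scheduling of $n$ jobs on $m$ processors. \emph{Management Science} 11(2), 1964.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{HW} H. Hoogeveen and G. J. Woeginger. Some comments on sequencing with controllable processing times. \emph{Computing} 68, 2002.
\bibitem{IK} T. Ibaraki and T. Kameda. On the optimal nesting order for computing $N$-relational joins. \emph{ACM Trans. Database Syst.} 9(3), 1984.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{KBZ} R. Krishnamurthy, H. Boral, and C. Zaniolo. Optimization of nonrecursive queries. \emph{VLDB}, 1986.
\bibitem{LSW} C.-C. Lam, P. Sadayappan, and R. Wenger. On optimizing a class of multi-dimensional loops with reductions for parallel execution. \emph{Parallel Processing Letters} 7(2), 1997.
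\bibitem{LK} C. Leng and D. Kempe. Binary search with distance-dependent costs. arXiv preprint, 2023.
\bibitem{Liu} J. W. H. Liu. An application of generalized tree pebbling to sparse matrix factorization. \emph{SIAM J. Algebraic Discrete Methods} 8(3), 1987.
\bibitem{Moe} G. Moerkotte. \emph{Building Query Compilers}. Book draft, University of Mannheim.
\bibitem{NR} T. Neumann and B. Radke. Adaptive optimization of very large join queries. \emph{SIGMOD}, 2018.
\bibitem{OL} K. Ono and G. M. Lohman. Measuring the complexity of join enumeration in query optimization. \emph{VLDB}, 1990.
\bibitem{Ott} M. Ottavy, A. Ghosh, P. Koiran, A. Newman, F. Schwarzentruber, B. D. Sullivan, and S. Thomass\'e. Approximation algorithms for product query optimization. arXiv:2611.24239, 2026.
\bibitem{SM} W. Scheufele and G. Moerkotte. On the complexity of generating optimal plans with cross products. \emph{PODS}, 1997.
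\bibitem{Smi} W. E. Smith. Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly} 3, 1956.
\bibitem{Sto} M. Stoian. Truly sub-$3^n$ min-sum subset convolution and join ordering. arXiv:2610.10282, 2026.
\bibitem{SK} M. Stoian and A. Kipf. DPconv: Super-polynomially faster join ordering. \emph{Proc. ACM Manag. Data} 2(6), 2024.
\bibitem{SMM} M. Stoian, R. M. Milbradt, and C. B. Mendl. On the optimal linear contraction order of tree tensor networks, and beyond. \emph{SIAM J. Sci. Comput.} 46(5), 2024.
\bibitem{TM} A. Taneja and R. Marcus. Join order enumeration and optimization for double-star and helix join graphs. arXiv:2610.15187, 2026.
\bibitem{WYL} G. Wan, B. P.-C. Yen, and C.-L. Li. Single machine scheduling to minimize total compression plus weighted flow cost is NP-hard. \emph{Inform. Process. Lett.} 79(6), 2001.
\bibitem{Woe} G. J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS J. Comput.} 12(1), 2000.
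\bibitem{Yan} M. Yannakakis. Algorithms for acyclic database schemes. \emph{VLDB}, 1981.
\end{thebibliography}

\end{document}
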